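\documentclass[10pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lbar}{\overline{\mathcal{L}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
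\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Local systems and the absolute Galois group]{$\ell$-adic local systems over fields with finitely generated absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be the fixed field of $e$ random elements of the absolute Galois group of a finitely generated field of characteristic zero.
For $e \ge 2$, we prove that almost surely every geometrically irreducible $\ell$-adic local system on every normal variety over $k$ descends, up to a twist, to a finitely generated field.
For $e = 1$ this fails almost surely.
In that case we prove that Lafforgue's purity theorem and Deligne's Riemann hypothesis hold for all $\ell$-adic sheaves over $k$, as they do over a finite field.
For every $e$, a normal variety over $k$ carries only finitely many local systems of given rank and coefficient field, up to geometric semisimplification.
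\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Throughout this paper, $K$ is a finitely generated extension of $\Q$, with algebraic closure $\Kbar$ and absolute Galois group $G_K$.
A tuple $\sigma = (\sigma_1, \ldots, \sigma_e) \in G_K^e$ has a fixed field $\Kbar(\sigma)$, whose absolute Galois group is topologically generated by the $\sigma_i$.
The words \textit{almost all} and \textit{null} refer to the Haar probability measure $\mu$.

For almost all $\sigma$, the field $k = \Kbar(\sigma)$ is pseudo algebraically closed and $G_k$ is free of rank $e$~\cite{FriedJ, Jarden74}.
Nevertheless, $k$ retains much of the arithmetic of $K$.
Geyer and Jarden~\cite{GJ} conjectured that the torsion of a nonzero abelian variety over $k$ is finite for $e \ge 2$, and is infinite with finite $\ell$-primary parts for $e = 1$.
In characteristic zero this was proved in~\cite{JJ01, Zywina16, JP19}.
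Following work on the case $e \ge 2$~\cite{JP22, AT}, Asayama~\cite{Asayama} proved for number fields $K$ and every $e$ that $k$ is almost surely \textit{Kummer-faithful}, that is, the Kummer maps of semiabelian varieties over its finite extensions are injective.

These results suggest that $k$ behaves like $K$ when $e \ge 2$ and like a finite field when $e = 1$.
They concern abelianized geometric fundamental groups.
Anabelian geometry, for which Kummer-faithfulness was introduced~\cite{Mochizuki15, Hoshi}, concerns the whole fundamental group.
We establish both analogies for all $\ell$-adic representations of that group.

A \textit{variety} is separated, of finite type, and geometrically integral.
A \textit{local system} is a lisse $\Qlbar$-sheaf.
For a local system $\LL$ on a variety $X$ over a field between $K$ and $\Kbar$, we write $\Lbar$ and $\Xbar$ for the base changes to $\Kbar$.

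\begin{definition}[{cf.~\cite[Proposition~3.1.1]{Litt}}]
An irreducible local system on $\Xbar$ is \textit{arithmetic} if, for a model of $\Xbar$ over a finite extension $K_0$ of $K$, its isomorphism class is fixed by an open subgroup of $G_{K_0}$.
\end{definition}

Our first theorem says that two random automorphisms detect arithmeticity and that one does not.

\begin{theorem}\label{thm-arith}
For almost all $\sigma \in G_K^e$ and every prime number $\ell$, the field $k = \Kbar(\sigma)$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item Suppose $e \ge 2$.
Let $\LL$ be a local system on a normal variety $X$ over a finite extension $k'$ of $k$.
Then every irreducible subquotient of $\Lbar$ is arithmetic.
If $\Lbar$ is irreducible, then a twist of $\LL$ by a character of $G_{k'}$ descends to a model of $X$ over a finite extension of $K$ contained in $k'$.
\item Suppose $e = 1$.
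Then, for some integer $\lambda$, the curve $\mathbb{P}^1_k \smallsetminus \{0, 1, \infty, \lambda\}$ carries a local system $\LL$ of rank two such that $\Lbar$ is irreducible and not arithmetic.
\end{enumerate}
\end{theorem}

Thus, for $e = 1$, there are local systems that do not come from geometry, even over $\Kbar$.
Our second theorem says that they still satisfy the Riemann hypothesis, with $\sigma^{-1}$ in the role of the geometric Frobenius.

Let $\chi_\ell$ be the $\ell$-adic cyclotomic character.
Suppose that $\sigma \in G_K$, a real number $q > 1$, and a field isomorphism $\iota \colon \Qlbar \to \mathbb{C}$ are given.
The \textit{weights} of a continuous $\Qlbar$-representation of an open subgroup of $G_{\Kbar(\sigma)}$ are the real numbers $w$ such that
\[ |\iota(\alpha)| = q^{m w / 2} \]
for some eigenvalue $\alpha$ of $\sigma^{-m}$.
Here $m$ is any positive integer for which $\sigma^m$ lies in the subgroup.
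The weights of a sheaf are those of its stalks at all $\Kbar$-points.
A sheaf or representation is \textit{pure} if all its weights are equal.

\begin{theorem}\label{thm-weights}
Fix a transcendental real number $q > 1$.
For almost all $\sigma \in G_K$ and every prime number $\ell$, there is an isomorphism $\iota \colon \Qlbar \to \mathbb{C}$ with $\iota(\chi_\ell(\sigma)) = q$ such that the following hold over every finite extension of $\Kbar(\sigma)$.
\begin{enumerate}[\upshape(1)]
\item Every irreducible local system on a normal variety is pure.
Its weight is zero if its determinant has finite order.
\item Let $f$ be a separated morphism of schemes of finite type and $\FF$ a constructible $\Qlbar$-sheaf with weights $\le w$.
Then $R^i f_! \FF$ has weights $\le w + i$.
\item If $X$ is a smooth proper variety and the local system $\LL$ is pure of weight $w$, then $H^i(\Xbar, \Lbar)$ is pure of weight $w + i$.
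\end{enumerate}
\end{theorem}

Over a finite field, these statements are due to Lafforgue~\cite{Lafforgue} and Deligne~\cite{Deligne}, and we use their results for curves.
The proofs also extend Litt's finiteness theorem for arithmetic local systems~\cite[Corollary~1.1.5]{Litt} to $\Kbar(\sigma)$, including the non-arithmetic local systems that occur for $e = 1$.

\begin{corollary}\label{cor-finite}
Let $e \ge 1$.
For almost all $\sigma \in G_K^e$, the following holds for every normal variety $X$ over a finite extension of $\Kbar(\sigma)$, every $\ell$, every finite extension $E / \Ql$, and every $n$.
As $\LL$ runs over the lisse $E$-sheaves of rank $n$ on $X$, the semisimplifications of $\Lbar$ form finitely many isomorphism classes.
\end{corollary}

\begin{remark}
Suppose that $K$ is a number field and $X$ is smooth.
By Petrov~\cite[Theorem~2]{Petrov}, the descended local system in Theorem~\ref{thm-arith}~(1) is projectively de Rham.
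The relative Fontaine--Mazur conjecture then predicts that $\Lbar$ comes from geometry~\cite[Conjecture~1~bis]{Petrov}.
\end{remark}

\begin{remark}
Our arguments treat one prime $\ell$ at a time.
They neither use nor imply Kummer-faithfulness, whose proof in~\cite{Asayama} combines infinitely many primes.
\end{remark}

The results quoted at the beginning involve countably many Galois modules, which can be listed before $\sigma$ is chosen.
In contrast, a hyperbolic curve has continuum many irreducible local systems, and $G_K$ acts on them nonlinearly.
Each non-arithmetic one is fixed with probability zero, but Theorem~\ref{thm-arith}~(2) shows that the union of these events cannot be neglected.

The main step is to prove that the local systems fixed by a random element lie in \textit{countably many} Galois orbits.
Section~\ref{sec-fixed} gives a general transversality theorem for this purpose.
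Section~\ref{sec-arith} combines it with the rigidity of Frobenius-invariant local systems, an input also used by Litt~\cite{Litt}, and proves Theorem~\ref{thm-arith}.
Theorem~\ref{thm-weights} is proved in Section~\ref{sec-weights}, and Section~\ref{sec-cor} derives corollaries.

\section{Fixed points of a random element}\label{sec-fixed}

In this section, $G$ is a second countable profinite group.
A \textit{manifold} is a second countable Hausdorff $\Ql$-analytic manifold.
An \textit{analytic subset} is a closed subset that is locally the zero set of finitely many analytic functions.
We write $\Zl\langle z \rangle \subset \Ql\langle z \rangle$ for the rings of restricted power series in $z = (z_1, \ldots, z_D)$.
Power series on a closed polydisc are measured by the Gauss norm.

\subsection{Review of $\ell$-adic analytic sets}

\begin{lemma}\label{lem-analytic}
Let $Y \subset \Zl^D$ be the zero set of an ideal of $\Ql\langle z \rangle$.
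\begin{enumerate}[\upshape(1)]
\item The set $Y$ is a finite union of submanifolds.
If $Y \neq \Zl^D$, they have dimension less than $D$.
In particular, the boundary of an analytic subset of a manifold is null in every chart.
\item The set $Y$ is a finite union of subsets $Y_j$ such that every $f \in \Ql\langle z \rangle$ with $f(Y)$ countable is constant on each $Y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak{p}_j$ be the minimal primes over the ideal of all series vanishing on $Y$, and let $Y_j$ be their zero sets.
Then $\mathfrak{p}_j$ is the ideal of all series vanishing on $Y_j$.
By generic smoothness, there is $h_j \notin \mathfrak{p}_j$ such that the affinoid space defined by $\mathfrak{p}_j$ is smooth where $h_j \neq 0$.
Thus $Y_j^\circ = Y_j \cap \{h_j \neq 0\}$ is a nonempty submanifold.
Noetherian induction, applied to $Y_j \cap \{h_j = 0\}$, gives the first assertion of~(1).
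The others follow because a nonzero series vanishes on no nonempty open set.

If $f(Y)$ is countable, then $f$ equals a constant $c$ near a point of $Y_j^\circ$, since a nonconstant analytic germ takes uncountably many values.
Hence $f - c$ vanishes in a completed local ring of the noetherian domain $\Ql\langle z \rangle / \mathfrak{p}_j$, and so $f - c \in \mathfrak{p}_j$.
\end{proof}

\begin{lemma}[Sard]\label{lem-sard}
A nowhere submersive analytic map from a manifold $S$ to $\Ql^d$ has null image.
\end{lemma}

\begin{proof}
We may assume that $S$ is a polydisc on which the map is given by power series, and use induction on $\dim S$.
By the rank theorem, the open set where the rank is maximal maps into countably many submanifolds of dimension less than $d$.
Its complement is a finite union of submanifolds of smaller dimension.
\end{proof}

We also use Hensel's lemma in the following form.
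Let $\varphi$ be a $d$-tuple of power series on a polydisc about $0$, with $\varphi(0) = 0$ and surjective differential at $0$.
Then every tuple $\varphi'$ sufficiently close to $\varphi$ has a zero, which can be chosen to tend to $0$ as $\varphi' \to \varphi$.
If the differential is bijective, this zero is unique in a neighborhood of $0$ independent of $\varphi'$.

\subsection{Uniformly analytic actions}

\begin{definition}
An action of $G$ on a manifold $M$ by analytic automorphisms is \textit{uniformly analytic} if every point lies in a chart $V \cong \Zl^D$ with the following property.
For each $m \ge 1$, some open subgroup of $G$ preserves $V$ and acts on it by elements of $\Zl\langle z \rangle^D$ congruent to the identity modulo $\ell^m$.
\end{definition}

Such an action is continuous.
The group $G$ need not be an $\ell$-adic Lie group.
Composition of power series gives the following property.

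\begin{itemize}
\item[$(*)$] Let $i \colon (\Ql^a, 0) \to (M, x)$ and $f \colon (M, x) \to \Ql^b$ be analytic germs.
On a sufficiently small polydisc about $0$, the maps $f \circ h \circ i$, for $h \in G$ near $1$, are power series that tend to $f \circ i$ as $h \to 1$.
\end{itemize}

By $(*)$, uniform analyticity passes to invariant submanifolds and to the targets of equivariant surjective submersions.
It also passes to finite products and, by differentiation, to the tangent bundle.

Let $V$ be as in the definition, and let the open subgroup $H$ act trivially modulo $\ell^2$.
Regard $\Zl$ as a direct factor of $\widehat{\Z}$, so that $h^t \in H$ is defined for $h \in H$ and $t \in \Zl$.
As in~\cite{Poonen}, the element $h^t$ acts on $V$ by
\begin{equation}\label{eq-flow}
\sum_{j \ge 0} \binom{t}{j} (h^* - 1)^j (z) \in \Zl\langle t, z \rangle^D .
\end{equation}
Indeed, if $h \equiv \mathrm{id} \pmod{\ell^m}$ with $m \ge 2$, then $(h^* - 1)^j(z) \equiv 0 \pmod{\ell^{m j}}$.
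So the series converges and is congruent to $z$ modulo $\ell^m$.
It gives the ordinary iterates of $h$ at nonnegative integers, and the assertion follows by continuity.

Let $\xi_h$ be the vector field on $V$ obtained by differentiating~\eqref{eq-flow} at $t = 0$.
For $y \in V$, let $\g_y \subset T_y M$ be the span of the $\xi_h(y)$ for $h \in H$, and set $r(y) = \dim \g_y$.
Since $\xi_{h^a} = a \xi_h$, the space $\g_y$ does not depend on $V$ or $H$.
Conjugation of one-parameter subgroups shows that the differential of any $g \in G$ carries $\g_y$ onto $\g_{g y}$.

The next lemma adapts the familiar construction of leaves for analytic vector fields (cf.~\cite{Nagano}).

\begin{lemma}\label{lem-chart}
Let $G$ act uniformly analytically on $M$, let $x \in M$, and set $d = r(x)$.
There are a compact open neighborhood $W$ of $x$, coordinates $(v, u) \colon W \to \Ql^d \times \Ql^{D - d}$, an open subgroup $N$ preserving $W$, a polydisc $T \subset \Ql^d$, and a continuous map $g \colon T \to N$ with the following properties.
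\begin{enumerate}[\upshape(1)]
\item The set $W_d = \{y \in W \mid r(y) = d\}$ is analytic.
\item For $y \in W_d$, the fiber $P_y$ of $u$ through $y$ satisfies $N y \subset P_y \subset G y$.
\item The map $(t, y) \mapsto v(g(t) y)$ is analytic on $T \times W$, and its differential with respect to $t$ is everywhere invertible.
\end{enumerate}
In particular, every orbit is a submanifold of $M$.
\end{lemma}

\begin{proof}
Choose $h_1, \ldots, h_d \in H$ such that the $\xi_{h_i}(x)$ form a basis of $\g_x$, and set $g(t) = h_1^{t_1} \cdots h_d^{t_d}$.
Let $w$ run through a linear complement of $\g_x$ in the chart $V$.
The map $\Phi(t, w) = g(t)(x + w)$ is an analytic isomorphism from a small product of polydiscs onto a neighborhood $W$ of $x$.
Set $(v, u) = \Phi^{-1}$.

The vector $\partial \Phi / \partial t_i$ is the image of a value of $\xi_{h_i}$ under an element of $G$.
Hence the tangent space of $P_y$ at $y$ lies in $\g_y$, and $r \ge d$ on $W$.
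Thus $W_d$ is defined by the minors of size $d + 1$ of the fields $\xi_h$.
As $\Ql\langle z \rangle$ is noetherian, this proves~(1).

By compactness, there is $m \ge 2$ such that every ball $y + \ell^m \Zl^D$ with $y \in W$ lies in $W$ and $u$ is a convergent power series on it.
Let $N \subset H$ be an open subgroup acting trivially modulo $\ell^m$.

Let $y \in W_d$.
We have $P_y \subset G y$ by construction, so $r = d$ on $P_y$.
Therefore $\g_{y'}$ is the tangent space of $P_y$ at each of its points $y'$, and every $\xi_h$ is tangent to $P_y$.
For $h \in N$, the function $t \mapsto u(h^t y)$ is a single power series on $\Zl$ by~\eqref{eq-flow}.
Its derivatives $(\xi_h^j u)(y)$ at $0$ vanish for $j \ge 1$, because $u$ is constant on $P_y$.
Hence $u(h y) = u(y)$, which proves~(2).

The differential in~(3) is the identity at $(0, x)$.
We may choose $W$ at the outset so small that it is invertible on $\{0\} \times W$.
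Any sufficiently small $T$ then satisfies~(3) and $g(T) \subset N$.

Finally, $N x$ is open in $G x$.
By~(2), the sets $G x$ and $P_x$ agree near $x$.
\end{proof}

\subsection{Estimating the measure}

A dense open subset of a profinite group can have small measure.
The following proposition excludes this for the absence of fixed points.
Its proof follows the pattern of Thom's parametric transversality argument, applied along the orbits.

\begin{proposition}\label{prop-dense}
Let $G$ act uniformly analytically on $M$.
If the elements without a fixed point are dense in $G$, then almost all elements have no fixed point.
\end{proposition}

\begin{proof}
Countably many of the sets $W_d$ in Lemma~\ref{lem-chart} cover $M$.
Fix one of them, with its associated data, and fix a coset $N \sigma_0$.
It suffices to show that almost no $\sigma \in N \sigma_0$ has a fixed point in $W_d$.
Consider the analytic subset
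\[ \Sigma = \{ y \in W_d \cap \sigma_0^{-1} W \mid u(\sigma_0 y) = u(y) \} \]
of $W$.
By Lemma~\ref{lem-chart}~(2), this set is unchanged if $\sigma_0$ is replaced by any $\sigma \in N \sigma_0$.
Hence the fixed points of such $\sigma$ in $W_d$ are exactly the zeros of
\[ f_\sigma \colon \Sigma \to \Ql^d, \qquad f_\sigma(y) = v(\sigma y) - v(y). \]
By Lemma~\ref{lem-analytic}, the set $\Sigma$ is a countable union of submanifolds.
Let $S$ be one of them, and let $B$ be the set of $\sigma \in N \sigma_0$ for which $f_\sigma$ has a zero on $S$.
This is a countable union of compact sets.
We must show that $\mu(B) = 0$.

No $f_\sigma|_S$ is submersive at one of its zeros.
Otherwise, $(*)$ and Hensel's lemma would give a zero of $f_{h \sigma}$ on $S$ for all $h \in N$ near $1$.
Every element near $\sigma$ would then have a fixed point, contrary to the hypothesis.

Fix $\sigma \in N \sigma_0$.
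By Lemma~\ref{lem-chart}~(3), the map $(t, y) \mapsto f_{g(t) \sigma}(y)$ is a submersion on $T \times S$.
Its zero set $Z$ is therefore a manifold.
The projection $Z \to T$ is submersive at $(t, y)$ if and only if $f_{g(t) \sigma}|_S$ is submersive at $y$.
So it is nowhere submersive, and Lemma~\ref{lem-sard} gives $g(t) \sigma \notin B$ for almost all $t \in T$.
(If $d = 0$, this says that $Z$ is empty.)
Normalizing $T$ to have volume one, we obtain from translation invariance and Fubini's theorem
\[ \mu(B) = \int_T \mu(g(t)^{-1} B) \, dt = \int_{N \sigma_0} \operatorname{vol} \{ t \in T \mid g(t) \sigma \in B \} \, d\mu(\sigma) = 0. \qedhere \]
\end{proof}

A fixed point $x$ of $\sigma$ is \textit{nondegenerate} if the differential of $\sigma$ at $x$ has no nonzero fixed vector.
Such a fixed point is isolated.
Call a point of $M$ \textit{special} if it is a nondegenerate fixed point of some element of $G$.

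\begin{proposition}\label{prop-special}
Let $G$ act uniformly analytically on $M$.
\begin{enumerate}[\upshape(1)]
\item Let $x$ be a nondegenerate fixed point of $\sigma$, and $N$ an open subgroup of $G$.
Every $\tau$ sufficiently near $\sigma$ has a fixed point in $N x$.
\item The special points form countably many orbits.
\item If a dense set of elements have only nondegenerate fixed points, then almost all elements have only nondegenerate fixed points.
\end{enumerate}
\end{proposition}

\begin{proof}
The point $x$ is also a nondegenerate fixed point of $\sigma$ on the submanifold $G x$.
Apply $(*)$ and Hensel's lemma to $y \mapsto \tau y - y$ in a chart of $G x$.
We obtain a fixed point $x_\tau \in G x$ tending to $x$ as $\tau \to \sigma$.
Since $N x$ is open in $G x$, this proves~(1).

Hensel's lemma in a chart of $M$ shows that $x_\tau$ is the only fixed point of $\tau$ in a neighborhood of $x$ independent of $\tau$.
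Thus $(\sigma, x)$ has a neighborhood in $G \times M$ on which $\tau y = y$ implies $y \in G x$.
Countably many such neighborhoods cover all nondegenerate pairs, which proves~(2).

For~(3), apply Proposition~\ref{prop-dense} to the tangent bundle of $M$ with the zero section removed.
\end{proof}

A single orbit can be handled by counting.

\begin{lemma}\label{lem-conjugates}
Let $H$ be a closed subgroup of $G$.
\begin{enumerate}[\upshape(1)]
\item If $H$ has infinite index and $e \ge 2$, then $\bigcup_{g \in G} (g H g^{-1})^e$ is null in $G^e$.
\item If $Z \subset H$ is invariant under conjugation by $H$ and is null for the Haar probability measure $\mu_H$ of $H$, then $\bigcup_{g \in G} g Z g^{-1}$ is null in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ run through a decreasing basis of open normal subgroups of $G$.
Counting in $G / N$ bounds the measure in~(1) by $[G : H N]^{1 - e}$, which tends to zero.

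For~(2), let $\varepsilon > 0$ and choose an open subset $U \supset Z$ of $H$ with $\mu_H(U) < \varepsilon$.
The intersection of the $H$-conjugates of $U$ is open by compactness, so we may assume that $U$ is invariant.
It is the increasing union of the invariant compact sets $U_N = \{h \in H \mid h (H \cap N) \subset U\}$.
The image of $U_N$ in $G / N$ has at most $\varepsilon \, |H N / N|$ elements and at most $[G : H N]$ conjugates.
Hence $\mu(\bigcup_g g U_N g^{-1}) \le \varepsilon$, and the same bound holds for $U$.
\end{proof}

\section{Proof for the arithmeticity}\label{sec-arith}

From now on, $G = G_K$.
We may fix $\ell$, as there are only countably many primes.
The letter $E$ denotes a finite extension of $\Ql$ in $\Qlbar$, with ring of integers $\mathcal{O}$.

\subsection{The manifold of local systems}

\begin{lemma}\label{lem-manifold}
Let $\Delta$ be a free profinite group of finite rank.
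The isomorphism classes of continuous absolutely irreducible representations $\rho \colon \Delta \to \GL_n(E)$ form a manifold $M(\Delta, n, E)$ with tangent spaces $H^1(\Delta, \End \rho)$, functorially for isomorphisms of $\Delta$.
A continuous action of a second countable profinite group on $\Delta$ by automorphisms induces a uniformly analytic action on $M(\Delta, n, E)$.
\end{lemma}

\begin{proof}
Let $\gamma_1, \ldots, \gamma_s$ be free generators.
Every continuous representation preserves a lattice.
Hence the continuous absolutely irreducible representations form an open subset $\mathcal{R}$ of $\GL_n(E)^s$.
The scheme of absolutely irreducible tuples is a $\PGL_n$-torsor over a smooth variety~\cite{Procesi}.
Taking $E$-points, we see that $M(\Delta, n, E) = \mathcal{R} / \PGL_n(E)$ is a manifold and that the quotient map is a submersion.
Its tangent spaces consist of cocycles modulo coboundaries.
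It remains to verify functoriality and uniform analyticity on $\mathcal{R}$.

In a suitable basis, a given point $\rho_0$ takes values in $\GL_n(\mathcal{O})$ and has the chart
\begin{equation}\label{eq-polydisc}
\rho(\gamma_i) = \rho_0(\gamma_i) + \ell Z_i, \qquad Z_i \in \mathrm{M}_n(\mathcal{O}).
\end{equation}
Let $z$ be the $\Zl$-coordinates of the $Z_i$, and set $A = \mathcal{O} \otimes \Zl\langle z \rangle$.
Then~\eqref{eq-polydisc} defines a homomorphism from the discrete free group to $\GL_n(A)$.
Its image modulo $\ell$ is finite.
By induction, its image modulo $\ell^m$ is finite, since each successive kernel is a finitely generated abelian group killed by $\ell$.
So it extends to a continuous homomorphism $\rho \colon \Delta \to \GL_n(A)$.

In particular, $\rho(\delta)$ is a power series in $z$ for every $\delta \in \Delta$, which gives functoriality.
Let $\Delta_m$ be the kernel of $\rho$ modulo $\ell^m$, an open subgroup.
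An automorphism sending each $\gamma_i$ into $\gamma_i \Delta_{m + 1}$ acts on the chart by power series congruent to the identity modulo $\ell^m$.
For a continuous action, all elements of some open subgroup have this property.
\end{proof}

Let $\mathcal{C}$ be the countable set of smooth connected closed curves in affine spaces over $\Kbar$.
The group $G$ acts on it with open stabilizers, and each $C \in \mathcal{C}$ has a free fundamental group of finite rank.
A \textit{pair} $(C, \MM)$ consists of $C \in \mathcal{C}$ and the isomorphism class of an irreducible local system $\MM$ on $C$.
A \textit{packet} is a finite nonempty set of pairs.
The group $G$ acts on pairs and packets by transport of structure.
Packets allow us to treat the periodic points of $\sigma$ as fixed points.

Let $\mathcal{S} \subset \mathcal{C}$ be finite and $G$-stable.
Write $M(\mathcal{S}, n, E)$ for the set of packets whose curves lie in $\mathcal{S}$ and whose local systems have rank at most $n$ and are defined over $E$.
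It consists of the unordered tuples of distinct points in a finite disjoint union of manifolds as in Lemma~\ref{lem-manifold}.
It is therefore a manifold, with tangent space
\begin{equation}\label{eq-tangent}
\bigoplus_{(C, \MM) \in x} H^1(C, \End \MM)
\end{equation}
at a packet $x$.
An open subgroup of $G$ fixes every $C \in \mathcal{S}$ and a base point on it, so the action of $G$ is uniformly analytic.
There are countably many triples $(\mathcal{S}, n, E)$, and every packet belongs to one of these manifolds.

\subsection{Frobenius elements}

Choose a finitely generated normal ring $R$ with fraction field $K$, and let $\overline{R}$ be its integral closure in $\Kbar$.
A \textit{Frobenius element} at a maximal ideal $\mathfrak{m}$ of $\overline{R}$ is an element $F \in G$ that preserves $\mathfrak{m}$ and induces the $q_{\mathfrak{m}}$-th power map on $\overline{R} / \mathfrak{m}$, where $q_{\mathfrak{m}} = \# (R / (\mathfrak{m} \cap R))$.
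A statement holds for \textit{general} Frobenius elements if there is a nonzero $a \in R$ such that it holds whenever $a \notin \mathfrak{m}$.
For each $a$, these elements form a conjugation-invariant set, which is dense by Chebotarev's theorem~\cite[Chapter~9]{SerreN}.

Let $(C, \MM)$ be a pair and $c, c' \in C(\Kbar)$.
If $g \in G$ fixes $(C, \MM, c, c')$, then an isomorphism $g \MM \cong \MM$ is unique up to a scalar.
The scalar cancels in the action of $g$ on
\begin{equation}\label{eq-spaces}
\Hom(\MM_c, \MM_{c'}), \qquad \Hom(\MM_c, H^1(C, \MM)), \qquad H^1(C, \End \MM).
\end{equation}
So these are representations of the stabilizer of $(C, \MM, c, c')$.
They are continuous, since the projective class of the isomorphism is determined continuously by its effect on finitely many monodromy matrices spanning the matrix algebra.

\begin{lemma}\label{lem-frobenius}
Fix $C$, $c$, $c'$, $n$, and $E$.
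The following holds for general Frobenius elements $F$.
Let $\MM$ be any irreducible local system of rank $n$ on $C$ defined over $E$, and suppose that $F^m$ fixes $(C, \MM, c, c')$, where $m \ge 1$.
Then the eigenvalues of $F^{-m}$ on the three spaces~\eqref{eq-spaces} are $q_{\mathfrak{m}}^m$-Weil numbers, with weights in
\[ \{0\}, \qquad \{1, \ldots, n + 1\}, \qquad \{1, \ldots, n^2 + 1\}, \]
respectively.
\end{lemma}

\begin{proof}
After inverting an element of $R$, we may spread $C$ out to the complement of a finite \'etale divisor in a smooth proper curve, with sections extending $c$ and $c'$.
We may also assume that the residue characteristic $p$ does not divide the order of the profinite group $\GL_n(\mathcal{O})$.
These conditions do not depend on $\MM$.

Specialization~\cite[Expos\'e~XIII, Section~2]{SGA1} identifies the Galois covers of $C$ of degree prime to $p$ with those of its reduction.
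It is compatible with $F^m$ and with the fibers over $c$ and $c'$.
It therefore identifies the local systems with monodromy of order prime to $p$.
Since this class is closed under extensions, it also identifies their first cohomology groups.

The reduction of $\MM$ is irreducible and Frobenius-invariant.
Hence it descends to a local system with determinant of finite order over the field with $q_{\mathfrak{m}}^m$ elements~\cite[(1.3.4), (1.3.14)]{Deligne}.
This descent is pure of weight zero~\cite[Th\'eor\`eme~VII.6]{Lafforgue}.

For a local system $\mathcal{N}$ of rank $n'$ and weight zero on a smooth affine curve over a finite field, the weights of the geometric $H^1$ lie in $\{1, \ldots, n' + 1\}$.
Indeed, if $j$ is the inclusion into the smooth compactification, then $H^1(j_* \mathcal{N})$ has weight one~\cite[(3.2.3)]{Deligne}.
The quotient embeds in the sum of the inertia coinvariants at the boundary, twisted by $\Qlbar(-1)$.
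These have weights in $\{2, \ldots, n' + 1\}$ by~\cite[(1.8.4)]{Deligne}.
Apply this to the descents of $\MM$ and $\End \MM$.
\end{proof}

Call $\sigma \in G$ \textit{regular} if its fixed points on all the manifolds $M(\mathcal{S}, n, E)$ are nondegenerate.
Call a packet \textit{special} if it is a special point of one of them.
We write $G_x$ for the stabilizer of $x$.

\begin{proposition}\label{prop-key}
Almost all elements of $G$ are regular, and the special packets form countably many $G$-orbits.
A regular element $\sigma$ fixes only countably many packets, and each of them, say $x$, has the following properties.
\begin{enumerate}[\upshape(1)]
\item For every open normal subgroup $N$ of $G$, every $\tau$ sufficiently near $\sigma$ is conjugate to an element of $G_x \cap \sigma N$.
In particular, $\sigma$ is a limit of general Frobenius elements lying in $G_x$.
\item For $(C, \MM) \in x$, the determinant of $\MM$ has finite order.
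\end{enumerate}
\end{proposition}

\begin{proof}
Fix $(\mathcal{S}, n, E)$ and a base point on each curve in $\mathcal{S}$.
If a general Frobenius element fixes a packet in $M(\mathcal{S}, n, E)$, then one of its powers fixes the base points and each pair in the packet.
By Lemma~\ref{lem-frobenius}, this power has no nonzero fixed vector in~\eqref{eq-tangent}.
So general Frobenius elements have only nondegenerate fixed points on this manifold.
The first sentence now follows from Proposition~\ref{prop-special}.
The fixed points of a regular element are isolated, hence countable.

For~(1), Proposition~\ref{prop-special}~(1) shows that every $\tau \in \sigma N$ near $\sigma$ fixes $\nu x$ for some $\nu \in N$.
Then $\nu^{-1} \tau \nu \in G_x \cap \sigma N$.

For~(2), choose a general Frobenius element in $G_x$.
One of its powers fixes the class $\log \det \MM \in H^1(C, \Qlbar)$.
This space is a direct summand of $H^1(C, \End \MM)$, so the class is zero by Lemma~\ref{lem-frobenius}.
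Thus $\det \MM$ takes values in the finite group of roots of unity of some $E$.
\end{proof}

\subsection{Reduction to curves and the case $e \ge 2$}

For a normal variety $\Xbar$ over $\Kbar$, there are $C \in \mathcal{C}$ and a morphism $C \to \Xbar$ that is surjective on fundamental groups.
Indeed, a smooth dense affine open subset has this surjectivity property by normality, and so does a general linear curve section of it~\cite[Part~II, Section~5.1]{GM}.
We call $C \to \Xbar$ a \textit{Lefschetz curve}.
Restriction to it preserves irreducibility and is injective on isomorphism classes.

We also need a standard descent argument (cf.~\cite[Proposition~3.1.1]{Litt}).

\begin{lemma}\label{lem-descent}
Let $K \subset k' \subset \Kbar$, with $G_{k'}$ free, and let $X$ be a variety over $k'$.
Let $\MM$ be a $G_{k'}$-invariant irreducible local system on $\Xbar$ with determinant of finite order.
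Then $\MM$ descends to $X$.
If $\MM$ is arithmetic, it descends to a model of $X$ over a finite extension of $K$ contained in $k'$.
\end{lemma}

\begin{proof}
Choose a model $X_0$ over a finite extension $K_0 \subset k'$ of $K$.
Let $H \subset G_{K_0}$ be the stabilizer of $\MM$ and $\Pi \subset \pi_1(X_0)$ its inverse image.
Let $\rho \colon \Delta = \pi_1(\Xbar) \to \GL_n(E)$ correspond to $\MM$, with $(\det \rho)^b = 1$.
Consider the group $\widetilde{\Pi}$ of all $(\gamma, P) \in \Pi \times \GL_n(\Qlbar)$ with
\[ (\det P)^b = 1, \qquad P \rho(\delta) P^{-1} = \rho(\gamma \delta \gamma^{-1}) \quad \text{for all } \delta \in \Delta. \]
The matrices $P$ are defined over the finite extension of $E$ generated by the $nb$-th roots of its elements.
By Schur's lemma, $\widetilde{\Pi}$ is a profinite central extension of $\Pi$ by the group $\mu_{n b}$ of $nb$-th roots of unity.
The graph of $\rho$ is a closed normal subgroup, and the quotient defines a class in $H^2(H, \mu_{n b})$, for the trivial action.

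This class vanishes on the free group $G_{k'}$, hence on an open subgroup $H'$ of $H$ containing $G_{k'}$.
A splitting over $H'$ extends $\rho$ to the inverse image of $H'$ in $\Pi$.
If $\MM$ is arithmetic, then $H'$ is open in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-arith}~(1)}]
By~\cite[Theorem~5.1]{Jarden74}, Proposition~\ref{prop-key}, and Lemma~\ref{lem-conjugates}~(1), almost all $\sigma \in G^e$ have the following three properties:
\begin{itemize}
\item $G_k$ is free;
\item $\sigma_1$ is regular;
\item no special packet with infinite $G$-orbit is fixed by all the $\sigma_i$.
\end{itemize}
Let $\MM$ be an irreducible subquotient of $\Lbar$, and let $C \to \Xbar$ be a Lefschetz curve.
An open subgroup of $G_k$ fixes this morphism and each irreducible subquotient of $\Lbar$.
Hence the $G_k$-orbit of $(C, \MM|_C)$ is a packet $x$.
It is fixed by $\sigma_1$, so it is special.
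It is fixed by all the $\sigma_i$, so its $G$-orbit is finite.

Therefore an open subgroup of $G$ fixes $(C, \MM|_C)$.
After shrinking, it also fixes the morphism $C \to \Xbar$, and then it fixes $\MM$.
Thus $\MM$ is arithmetic.

Suppose that $\Lbar = \MM$.
Its determinant has finite order by Proposition~\ref{prop-key}~(2), and $G_{k'}$ is free, so Lemma~\ref{lem-descent} applies.
By Schur's lemma, the pullback to $X$ of the resulting descent differs from $\LL$ by a character of $G_{k'}$.
\end{proof}

\subsection{The case $e = 1$}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-arith}~(2)}]
Consider the family $C_\lambda = \mathbb{P}^1 \smallsetminus \{0, 1, \infty, \lambda\}$ over $S = \mathbb{P}^1_\Q \smallsetminus \{0, 1, \infty\}$.
Let $\Gamma = \pi_1(S, -1)$, and let $\Gamma^\circ$ be its geometric subgroup.
The outer action of $\Gamma$ on $\Delta = \pi_1(\overline{C}_{-1})$ comes from conjugation in the fundamental group of the total space.
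So it induces a uniformly analytic action on $M = M(\Delta, 2, \Ql)$.
A point $\lambda \in S(\Q)$, with a choice of path, gives a homomorphism $s_\lambda \colon G \to G_\Q \to \Gamma$.
The action of $s_\lambda(G)$ on $M$ is the Galois action on the corresponding local systems on $\overline{C}_\lambda$.

Let $x \in M$ be the first cohomology of the Legendre family, pulled back by the finite \'etale map $C_{-1} \to \mathbb{P}^1 \smallsetminus \{0, 1, \infty\}$, $z \mapsto z^2$.
It is fixed by $s_{-1}(G_\Q)$, so its orbit is $O = \Gamma x = \Gamma^\circ x$.

This orbit is infinite.
Indeed, the topological monodromy of $x$ uniformizes $C_{-1}(\mathbb{C})$.
The topological fundamental group of $S(\mathbb{C})$ is the pure mapping class group of the four-punctured sphere, and it acts on Teichm\"uller space with infinite orbits.
We thus obtain infinitely many distinct trace functions.
They are integer-valued, so they remain distinct over $\Ql$.

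Choose a prime $p \nmid \ell(\ell^2 - 1)$.
All points of $O$ have monodromy in $\mathrm{SL}_2(\Zl)$, which has order prime to $p$.
By~\cite[Corollary~1.1.5~(3)]{Litt}, the curve $\mathbb{P}^1 \smallsetminus \{0, \pm 1, \infty\}$ over $\overline{\mathbb{F}}_p$ has only finitely many semisimple tame lisse $\Ql$-sheaves of rank two with finite Frobenius orbit.
Let $b$ be their number.
For any integer $\lambda \equiv -1 \pmod p$, specialization shows that every finite orbit of $s_\lambda(G)$ on $O$ has at most $b$ points.
Choose an open normal subgroup $N_0 \subset \Gamma$ with more than $b$ orbits on $O$.
It follows that
\begin{equation}\label{eq-infinite}
\lambda \equiv -1 \ (\mathrm{mod}\ p), \quad s_\lambda(G) N_0 \supset \Gamma^\circ \quad \Longrightarrow \quad s_\lambda(G) \text{ has no finite orbit on } O.
\end{equation}

Let $N \subset N_0$ be an open normal subgroup of $\Gamma$.
Choose inductively finite Galois extensions $L_0 \subset L_1 \subset \cdots$ of $K$ and integers $\lambda_i \equiv -1 \pmod p$ such that
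\[ s_{-1}(G_{L_0}) \subset N, \qquad s_{\lambda_i}(G_{L_{i - 1}}) N = \Gamma^\circ N, \qquad s_{\lambda_i}(G_{L_i}) \subset N. \]
The middle condition is possible by Hilbert's irreducibility theorem over the number field $L_{i - 1} \cap \overline{\Q}$, because the exceptional integers have density zero~\cite[Chapter~9]{SerreMW}.

The class of $s_{\lambda_i}(\sigma) s_{-1}(\sigma)^{-1}$ in the finite group $\Gamma^\circ N / N$ depends only on $\sigma|_{L_i}$.
It is uniformly distributed when $\sigma|_{L_{i - 1}}$ is given.
Hence, for almost all $\sigma$, it is trivial for some $i$.
There are only countably many $N$, so almost all $\sigma$ have this property for every $N$.

Take such $\sigma$, and assume also that it is regular and that $G_k$ is free.
Then $x$ is a nondegenerate fixed point of $s_{-1}(\sigma)$.
By Proposition~\ref{prop-special}~(1), for small $N$ every element of $N s_{-1}(\sigma)$ has a fixed point in $O$.
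Thus some $s_{\lambda_i}(\sigma)$ has a fixed point in $O$.
The corresponding local system on $\overline{C}_{\lambda_i}$ is not arithmetic by~\eqref{eq-infinite}.
It is $G_k$-invariant with trivial determinant, so it descends to $k$ by Lemma~\ref{lem-descent}.
\end{proof}

\section{Proof for the weights}\label{sec-weights}

Proposition~\ref{prop-key} approximates $\sigma$ by Frobenius elements fixing the same local systems.
Complex absolute values are not $\ell$-adically continuous, so this does not yet transfer weights.
We show that the approximation also preserves the multiplicative relations among eigenvalues.

\subsection{Generic elements of a stabilizer}

Let $x$ be a packet.
We attach to it the following \textit{test representations} $V$, each with a finite set $I(V)$ of allowed weights:
\[
\begin{array}{c|ccc}
V & \Qlbar(-1) & \Hom(\MM_c, \MM_{c'}) & \Hom(\MM_c, H^1(C, \MM)) \\ \hline
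I(V) & \{2\} & \{0\} & \{1, \ldots, \operatorname{rank} \MM + 1\}
\end{array}
\]
Here $(C, \MM) \in x$ and $c, c' \in C(\Kbar)$.
Each is a continuous representation of the open subgroup of $G_x$ fixing the data involved.

Let $\mathcal{T}_x$ be the countable family obtained from them by finite direct sums, tensor products, and duals.
A positive integer $m$ is \textit{admissible} for $V \in \mathcal{T}_x$ if $g^m$ lies in the subgroup acting on $V$ for all $g \in G_x$.
Call $g \in G_x$ \textit{generic} if, for every $V \in \mathcal{T}_x$ and every admissible $m$,
\begin{enumerate}[\upshape(a)]
\item the algebraic multiplicity of the eigenvalue $1$ of $h^m$ on $V$ is constant for $h \in G_x$ near $g$;
\item any multiplicatively independent eigenvalues of $g^m$ on $V$ are algebraically independent over $\Q$.
\end{enumerate}

\begin{lemma}\label{lem-generic}
Almost all $\sigma \in G$ are regular and are generic in $G_x$ for every packet $x$ that they fix.
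\end{lemma}

\begin{proof}
Let $Z_x \subset G_x$ be the set of nongeneric elements.
Transport of structure gives $Z_{g x} = g Z_x g^{-1}$.
By Proposition~\ref{prop-key} and Lemma~\ref{lem-conjugates}~(2), it suffices to show that $Z_x$ is null in $H = G_x$.
Fix $V$ and $m$.

Let $\overline{H}$ be the image of $H$ in the representation induced from $V$.
It is a compact $\ell$-adic Lie group, and the coefficients of the characteristic polynomial of $h^m$ on $V$ are analytic functions on it.
The locus where the eigenvalue $1$ has multiplicity at least $j$ is therefore analytic.
Condition~(a) holds outside the boundaries of these loci, which are null by Lemma~\ref{lem-analytic}~(1).

Let $Z$ be the set where~(b) fails.
It is Borel, because the eigenvalues lie in one finite extension of $\Ql$ and can be enumerated by Borel functions.
For $u \in \widehat{\Z}^\times$, the map $h \mapsto h^u$ permutes every finite quotient of $H$, so it preserves Haar measure.
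By Fubini's theorem, it suffices to show that, for each $h \in H$, we have $h^u \notin Z$ for almost all $u$.

The eigenvalues of $h^{u m}$ are the $u$-th powers of those of $h^m$, and they satisfy the same multiplicative relations.
Let $\alpha_1, \ldots, \alpha_s$ be multiplicatively independent eigenvalues of $h^m$, and let $P$ be a nonzero polynomial over $\Q$.
Then
\[ P(\alpha_1^u, \ldots, \alpha_s^u) = \sum_j c_j \beta_j^u, \]
where $c_j \neq 0$ and the $\beta_j$ are units with distinct $\ell$-adic logarithms.
On each coset of a sufficiently small open subgroup of $\widehat{\Z}$, this is a power series in the $\ell$-adic component $u_\ell$.
It is nonzero by the linear independence of exponentials.
So it vanishes for only finitely many values of $u_\ell$.
There are only countably many $P$, and the assertion follows.
\end{proof}

\subsection{Construction of $\iota$}

For the rest of this section, fix $\sigma$ as in Lemma~\ref{lem-generic} and set $k = \Kbar(\sigma)$.

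\begin{proposition}\label{prop-iota}
There is an isomorphism $\iota \colon \Qlbar \to \mathbb{C}$ with $\iota(\chi_\ell(\sigma)) = q$ such that every test representation $V$ of every packet fixed by $\sigma$ has its weights in $I(V)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the quotient of $\Qlbar^\times$ by the roots of unity, which is a $\Q$-vector space.
The \textit{normalized eigenvalues} of $V$ are the elements $\alpha^{1 / m} \in \Lambda$, where $\alpha$ is an eigenvalue of $\sigma^{-m}$ on $V$.
They do not depend on $m$.
By Proposition~\ref{prop-key}, there are countably many of them in all.

We first construct a linear form $w \colon \Lambda \to \Q$ sending the normalized eigenvalues of each $V$ into $I(V)$.
The sets $I(V)$ are finite, and each linear relation involves finitely many elements.
By compactness, it suffices to treat finitely many test representations.
Taking the union of their packets, we may assume that they belong to one packet $x$ fixed by $\sigma$.
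Let $W$ be their direct sum and $m$ an admissible integer for $W$.

By Proposition~\ref{prop-key}~(1), there are general Frobenius elements $F_\nu \in G_x$ tending to $\sigma$.
Enumerate the eigenvalues $\alpha_j$ of $\sigma^{-m}$ and $\alpha_{j, \nu}$ of $F_\nu^{-m}$ on $W$, summand by summand, so that $\alpha_{j, \nu} \to \alpha_j$.
By Lemma~\ref{lem-frobenius}, each $\alpha_{j, \nu}$ is a Weil number whose weight lies in the allowed set of its summand.
After passing to a subsequence, this weight is an integer $w_j$ independent of $\nu$.

Suppose that $\prod_j \alpha_j^{a_j} = 1$ with $a_j \in \Z$.
This monomial is an eigenvalue on some $W' = W^{\otimes a} \otimes (W^\vee)^{\otimes b}$.
The eigenvalues of $\sigma^{-m}$ and of $F_\nu^{-m}$ on $W'$ are the values of one finite list of monomials at $(\alpha_j)$ and at $(\alpha_{j, \nu})$.
A monomial different from $1$ at $(\alpha_j)$ is different from $1$ at $(\alpha_{j, \nu})$ for large $\nu$.
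By~(a), the number of monomials in the list with value $1$ is the same at both points for large $\nu$.
Hence $\prod_j \alpha_{j, \nu}^{a_j} = 1$ for large $\nu$, and therefore $\sum_j a_j w_j = 0$.
Thus $\alpha_j^{1 / m} \mapsto w_j$ extends to a linear form, and $w$ exists.

We have $w(\chi_\ell(\sigma)) = 2$.
Choose a basis of the span of the normalized eigenvalues that consists of normalized eigenvalues and contains the class of $\chi_\ell(\sigma)$.
Represent it by $\beta_0 = \chi_\ell(\sigma), \beta_1, \beta_2, \ldots \in \Qlbar^\times$.
These are algebraically independent over $\Q$, by~(b) applied to finite direct sums.

Since circles are uncountable, we can choose inductively algebraically independent complex numbers $z_0 = q, z_1, z_2, \ldots$ with $|z_i| = q^{w(\beta_i) / 2}$.
Both $\Qlbar$ and $\mathbb{C}$ are algebraically closed, with transcendence degree $2^{\aleph_0}$ over any countable subfield.
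So $\beta_i \mapsto z_i$ extends to an isomorphism $\iota$.
The linear form $2 \log_q |\iota(\cdot)|$ on $\Lambda$ agrees with $w$ on the basis, hence on all normalized eigenvalues.
\end{proof}

\subsection{Conclusion}

Weights are unchanged by finite extensions of the base field, and we make such extensions freely.

\begin{lemma}\label{lem-filtration}
Let $\LL$ be a local system on a variety $X$ over a finite extension $k'$ of $k$.
After a finite extension of $k'$, it has a filtration with geometrically irreducible quotients.
\end{lemma}

\begin{proof}
Let $\MM$ be an irreducible local subsystem of $\Lbar$.
After a finite extension, its isomorphism class is fixed by $G_{k'}$.
The subsystems isomorphic to $\MM$ form the projective space of $\Hom(\MM, \Lbar)$, on which $G_{k'}$ acts by projective linear transformations.
A topological generator of the procyclic group $G_{k'}$ has a fixed point there.
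The corresponding subspace is stable under a dense subgroup of $\pi_1(X)$, hence under $\pi_1(X)$.
Now use induction on the rank.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm-weights}}]
Take $\iota$ from Proposition~\ref{prop-iota}.
First let $\LL$ be a geometrically irreducible local system on a smooth affine curve $C$.
The pair $(\overline{C}, \Lbar)$ belongs to a packet fixed by $\sigma$.
Since all the spaces $\Hom(\LL_c, \LL_{c'})$ have weight zero, $\LL$ is pure, say of weight $w$.
The third test representation shows that $H^1(\overline{C}, \Lbar)$ has weights $\ge w + 1$.
Also, $H^0$ embeds in a stalk, and $H^2 = 0$.
Applying this to $\LL^\vee$ and using Poincar\'e duality, we obtain
\begin{equation}\label{eq-curve}
H^i_c(\overline{C}, \Lbar) \text{ has weights } \le w + i.
\end{equation}

(1) By the above and Lemma~\ref{lem-filtration}, any local system on a smooth affine curve has the same multiset of weights at all points.
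The same holds on any variety $X$, since any two points of $\Xbar$ lie in the image of a smooth connected affine curve~\cite[Section~6]{Mumford}.
If $X$ is normal and $\Lbar$ is irreducible, then restriction to a Lefschetz curve shows that $\LL$ is pure.

Suppose only that $\LL$ is irreducible.
By Clifford's theorem and Lemma~\ref{lem-filtration}, over a finite Galois extension it is a direct sum of Galois conjugates of one geometrically irreducible local system.
Conjugation by $G_k$ preserves weights, since $G_k$ is abelian.
Hence $\LL$ is pure.
If $\det \LL$ has finite order, then the weights of a stalk sum to zero, so they are all zero.

(2) By proper base change, it suffices to prove that $H^i_c(\Xbar, \FF)$ has weights $\le w + i$ for separated $X$ of finite type.
We use induction on $d = \dim X$, the case $d = 0$ being clear.
By excision and induction, we may assume that $X$ is a smooth affine variety and $\FF$ is lisse.
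If $d = 1$, the assertion follows from Lemma~\ref{lem-filtration} and~\eqref{eq-curve}.

If $d \ge 2$, choose a nonconstant morphism $h \colon X \to \mathbb{A}^1$.
Its fibers have dimension less than $d$, so $R^j h_! \FF$ has weights $\le w + j$.
The Leray spectral sequence and the case $d = 1$ complete the induction.

(3) Apply~(2) to $\LL$ and $\LL^\vee$, and use Poincar\'e duality.
\end{proof}

\section{Corollaries}\label{sec-cor}

\subsection{Finiteness of local systems}

\begin{proof}[Proof of Corollary~\textup{\ref{cor-finite}}]
Assume that $\sigma_1$ is regular, and fix a Lefschetz curve $C \to \Xbar$.
For each irreducible subquotient $\MM$ of $\Lbar \otimes_E \Qlbar$, the pair $(C, \MM|_C)$ belongs to a packet fixed by $\sigma_1$.
By Proposition~\ref{prop-key}, only countably many semisimplifications occur.

The group $\pi_1(X)$ is topologically finitely generated.
Write it as a quotient of a free profinite group of finite rank.
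The set of continuous homomorphisms $\pi_1(X) \to \GL_n(\mathcal{O})$ is covered by finitely many polydiscs~\eqref{eq-polydisc}.
The construction of the power series $\rho(\delta)$ in the proof of Lemma~\ref{lem-manifold} did not use irreducibility.
So, in each polydisc, these homomorphisms form the zero set $Y$ of an ideal of $\Ql\langle z \rangle$.

For $\delta \in \pi_1(\Xbar)$, the $\Ql$-coordinates of $\operatorname{tr} \rho(\delta)$ are power series taking countably many values on $Y$.
By Lemma~\ref{lem-analytic}~(2), the set $Y$ is a finite union of subsets on which all these traces are constant.
The trace function determines the semisimplification.
\end{proof}

\subsection{High Kummer-faithfulness with coefficients}

Ozeki and Taguchi~\cite{OT} define \textit{highly Kummer-faithful} fields by the vanishing of the Galois coinvariants of $H^i(\Xbar, \Ql(r))$ for smooth proper $X$ and $i \neq 2 r$.
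Over $\Kbar(\sigma)$, this vanishing extends to nonconstant coefficients, whether or not they are arithmetic.

\begin{corollary}
Let $e \ge 1$.
For almost all $\sigma \in G_K^e$, the following holds.
Let $X$ be a smooth proper variety over a finite extension $k'$ of $\Kbar(\sigma)$, and $\LL$ a geometrically irreducible local system on $X$ with determinant of finite order.
Then $H^i(\Xbar, \Lbar(r))$ has no nonzero $G_{k'}$-invariants or coinvariants for $i \neq 2 r$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm-weights} to $\sigma_1$ and the finite extension $k' \Kbar(\sigma_1)$ of $\Kbar(\sigma_1)$.
The cohomology group is pure of weight $i - 2 r \neq 0$.
Hence a power of $\sigma_1$ lying in $G_{k'}$ does not have the eigenvalue $1$ on it.
\end{proof}

Corollary~\ref{cor-finite} fixes the coefficient field.
This is necessary for $e = 1$: the field $\Kbar(\sigma)$ almost surely contains infinitely many roots of unity~\cite{FriedJ}, and these give infinitely many geometrically distinct Kummer sheaves on $\mathbb{G}_\mathrm{m}$.
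For $e \ge 2$, the Geyer--Jarden conjecture suggests the following question, which our method does not answer.

\begin{question}
Let $e \ge 2$.
Does Corollary~\textup{\ref{cor-finite}} remain true with $\Qlbar$ in place of $E$?
\end{question}

\end{document}
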